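\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The weight of theta blocks with an almost period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko, Skoruppa and Zagier showed that the smallest weight of a holomorphic pure theta block with $N$ theta factors lies between constant multiples of $\log N$ and $(\log N)^3$. We prove the lower bound $(\log N)^{2-o(1)}$ for every holomorphic theta block, pure or not, whose exponents are invariant under some translation with at most $N^{1-\delta}$ exceptions. The examples giving the upper bound are of this kind. As a corollary we obtain the same bound for the constant term of a non-negative cosine polynomial whose integer coefficients have this property. Belov and Konyagin had proved such a bound for monotone coefficients.
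\end{abstract}

\maketitle

\section{Introduction}
Let $q=e^{2\pi i\tau}$, and let
\[
\eta(\tau)=q^{1/24}\prod_{n=1}^\infty(1-q^n),\qquad
\vartheta(\tau,z)=\sum_{n\in\Z}\Big(\frac{-4}{n}\Big)q^{n^2/8}e^{\pi inz}
\]
be the Dedekind eta function and the odd Jacobi theta function. We write $\vartheta_a(\tau,z)=\vartheta(\tau,az)$. A finitely supported function $f\colon\Z_{\geq0}\to\Z$ determines the theta block
\[
\Theta_f=\eta^{f(0)}\prod_{a=1}^\infty(\vartheta_a/\eta)^{f(a)}
\]
of weight $k=f(0)/2$ and length $N=\sum_{a\geq1}|f(a)|$. It is called pure if $f$ is non-negative, and holomorphic if it is a holomorphic Jacobi form, which includes a condition at infinity.

Holomorphic theta blocks are most interesting when their weight is small compared with their length. By \cite{GSZ}, a root system of rank $n$ with $N$ positive roots gives holomorphic theta blocks of length $N$ and weight $n/2$, so that $k$ can be of order $\sqrt N$. Dittmann and Wang \cite{DW} determined the root systems for which these blocks have $q$-order $1$, and proved the theta block conjecture of \cite{GPY} for them. The full conjecture was then proved by Wang and Williams \cite{WW}, and the theta quotients of singular weight were classified in \cite{SWW}. The following question, one of the main topics of \cite{GSZ}, has remained open.

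\begin{problem*}
How small can the weight of a holomorphic theta block of length $N$ be?
\end{problem*}

For large $N$, root systems are far from optimal. It is shown in \cite[Section 4]{GSZ} that the minimal weight of a holomorphic pure theta block of length $N$ satisfies
\[
\log N\ll k\ll(\log N)^3 .
\]
The lower bound is of the size given by Littlewood's conjecture on exponential sums, proved in \cite{Kon,MPS}. The upper bound comes from non-negative cosine polynomials $k+\sum f(a)\cos 2\pi ax$ with integer coefficients, which were studied by Odlyzko \cite{Odl} and by Belov and Konyagin \cite{BK}. Under the restriction $f(1)\geq f(2)\geq\ldots$, Belov and Konyagin proved that the least possible constant term lies between constant multiples of $(\log N)^2/\log\log N$ and $(\log N)^3$.

Monotonicity is a very strong restriction, because it allows $f$ to change its value only $O(k)$ times. In this paper we obtain the exponent $2$ while allowing $N^{1-\delta}$ changes, of arbitrary signs and with respect to an arbitrary step.

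\begin{thm*}[Theorem \ref{thm:main}]
For every $\delta>0$ there is a constant $C$ with the following property. Let $\Theta_f$ be a holomorphic theta block of weight $k$ and length $N\geq C$. Suppose that for some integer $g\geq1$ there are at most $N^{1-\delta}$ positive integers $a$ with $f(a+g)\neq f(a)$. Then
\[
k\geq\frac{(\log N)^2}{(\log\log N)^{C}}.
\]
\end{thm*}

We call such an integer $g$ an almost period of $f$. Nothing is assumed about the size of $g$ or of the index of $\Theta_f$. The number of exceptional $a$ never exceeds $2N$, so the hypothesis asks only for some power saving. We have not been able to remove it, nor to close the gap between the exponents $2$ and $3$. The theorem is therefore not a complete solution of the problem.

The proof plays the positivity of the order at infinity against the integrality of $f$. We view $f$ as a step function along the residue classes modulo $g$. Positivity forces this function to vary on many scales around the differences of its jumps, and integrality turns each such variation into new jumps. If $k$ is smaller than claimed, then the number of jumps increases in this process, and they form a Cantor set. Taking sums and differences repeatedly fills in the gaps of the Cantor set. We end up with more jumps than the almost period permits.

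Using positivity to pass from a set to its differences goes back to Roth's work \cite{Roth} on Chowla's cosine problem (see also \cite{Bed}). The growth of multi-scale sets under repeated convolution is a principle that we borrow from fractal geometry, where it is used for example by Hochman \cite{Hoc}.

\begin{cor*}[Corollary \ref{cor:main}]
The bound of the theorem holds for
\begin{enumerate}
\item the weight of a holomorphic pure theta block whose $N$ indices form a union of at most $N^{1-\delta}$ arithmetic progressions with a common difference;
\item the constant term of a non-negative cosine polynomial whose other coefficients are integers $f(a)$ with $\sum|f(a)|=N$ and with an almost period.
\end{enumerate}
\end{cor*}

The first case includes theta blocks indexed by the lattice points of convex bodies (see Remark \ref{rmk:convex}).

In Section \ref{sec:order} we recall the order at infinity and derive the inequalities that we need from it. In Section \ref{sec:scales} we fix a range of scales and locate jumps in it. In Section \ref{sec:growth} we show that jumps produce more jumps, and in Section \ref{sec:cantor} we study sums of Cantor sets. These results are combined in Section \ref{sec:proof}.

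\section{The order at infinity}\label{sec:order}
We write $e(x)=e^{2\pi ix}$ and denote the number of divisors of $d$ by $\sigma_0(d)$. Let $\Theta_f$ be a holomorphic theta block of weight $k$, and let $K\geq\max(6k,1)$. We extend $f$ to an even function on $\Z$ and put $F(x)=\sum_{n\in\Z}f(n)e(nx)$.

\begin{thm}[{\cite[Sections 2 and 3]{GSZ}}]\label{thm:order}
The order of $\Theta_f$ at infinity is the function
\[
\operatorname{ord}(\Theta_f,x)=\frac1{4\pi^2}\sum_{d=1}^\infty\frac{F(dx)}{d^2},
\]
and it is non-negative for all $x\in\R$.
\end{thm}

By M\"obius inversion we obtain
\begin{equation}\label{eq:H}
|F(x)|\leq H(x):=4\pi^2\sum_{d=1}^\infty\frac{\operatorname{ord}(\Theta_f,dx)}{d^2}=\sum_{d=1}^\infty\frac{\sigma_0(d)}{d^2}F(dx).
\end{equation}
We have $\int_0^1H=2k\zeta(2)^2\leq K$. In particular, $|f(n)|\leq K$ for all $n$.

Fix an integer $g\geq1$ and let $\Gamma=\R\times\Z/g\Z$. This group is a union of $g$ lines, each of which carries the Lebesgue measure. Points on different lines have infinite distance, and an interval is always contained in one line. We identify $h\in\R$ with $(h,0)$. For $n\in\Z$ let $\iota(n)=(n/g,n\bmod g)$. The intervals $\iota(n)+[0,1)$ partition $\Gamma$, and we define
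\[
\varphi\colon\Gamma\to\Z,\qquad \varphi(u)=f(n)\quad\text{for }u\in\iota(n)+[0,1).
\]

\begin{definition}
A contraction of ratio $d\geq1$ is an injective map $\alpha$ from a union of lines of $\Gamma$ to $\Gamma$ of the form $(x,c)\mapsto((x+y)/d,c'(c))$ with $y\in\R$.
\end{definition}

Translations are contractions, and so are compositions of contractions. Any function evaluated at $\alpha(u)$ is understood to be $0$ if $u$ is not in the domain of $\alpha$.

Multiplication by a positive integer $d$ on $\Gamma$ has $\gcd(d,g)$ right inverses, defined on $d\Gamma$, which are contractions of ratio $d$ and whose images partition $\Gamma$. We fix such inverses and call them branches. For a branch $\alpha$ of ratio $d_\alpha$ we put $\omega_\alpha=\sigma_0(d_\alpha)d_\alpha^{-3}$. Then
\begin{equation}\label{eq:omega}
\sum_\alpha\omega_\alpha\log^2(2d_\alpha)\ll1 .
\end{equation}

The dual of $\Gamma$ is again $\R\times\Z/g\Z$, where $(x,j)$ stands for the character $(y,c)\mapsto e(xy+jc/g)$. We equip it with the positive measure $d\mu=g^{-1}H((x+j)/g)\,dx$, which satisfies
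\begin{equation}\label{eq:mu}
\mu\big([y,y+1]\times\Z/g\Z\big)\leq K\qquad(y\in\R).
\end{equation}
A test function is a continuous, compactly supported function $\Psi$ on $\Gamma$ with finite total variation $\Var\Psi$ and integrable Fourier transform $\widehat\Psi$.

\begin{lem}\label{lem:test}
For every test function $\Psi$ and every $d_0\geq1$ we have
\begin{align}
\Big|\int\varphi\Psi\Big|&\leq\int|\widehat\Psi|\,d\mu+K\Var\Psi,\label{eq:a}\\
\int\widehat\Psi\,d\mu&=\sum_{d_\alpha\leq d_0}\omega_\alpha\int(\varphi\circ\alpha)\Psi+O\big(Kd_0^{-1/2}\|\Psi\|_1+Kd_0\Var\Psi\big).\label{eq:b}
\end{align}
\end{lem}
\begin{proof}
Fourier inversion and comparison with a Riemann sum give
\[
\frac1g\sum_j\int\widehat\Psi(x,j)F\Big(d\,\frac{x+j}g\Big)dx=\sum_nf(n)\Psi(\iota(dn))=\int\varphi(u)\Psi(du)\,du+\rho_d,
\]
where $|\rho_d|\leq Kd\Var\Psi$. For $d=1$, this and \eqref{eq:H} imply \eqref{eq:a}. In general the last integral equals $d^{-1}\sum_{d_\alpha=d}\int(\varphi\circ\alpha)\Psi$. We multiply by $\sigma_0(d)/d^2$ and sum over $d$. For $d>d_0$ we bound the middle expression by $K(\|\Psi\|_1+\Var\Psi)$. This yields \eqref{eq:b}.
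\end{proof}

Let $\psi_1=1_{[0,1]}-1_{[-1,0]}$ and $\psi_2=1_{[-1/2,1/2]}-\frac12 1_{[-1,1]}$. We put $\kappa_-=\psi_1*\psi_2$ and $\kappa_+=-\psi_1*\psi_1$. Both kernels are supported in $[-2,2]$. The first is odd, the second is even, and
\[
\int_0^2\kappa_-=\frac14,\qquad\int_0^2\kappa_+=0,\qquad|\kappa_+|\leq2,\qquad\widehat{\kappa}_+=|\widehat\psi_1|^2 .
\]
For $\lambda\geq1$ and $u\in\Gamma$ we define
\[
E_\pm(\lambda,u)=\int\varphi(u+\lambda y)\kappa_\pm(y)\,dy,\qquad
\cZ(\lambda)=\int\min\big((\lambda x)^2,(\lambda x)^{-2}\big)\,d\mu .
\]
Clearly $\cZ(\lambda')\leq4\cZ(\lambda)$ for $\lambda/2\leq\lambda'\leq\lambda$. By \eqref{eq:mu} we have
\begin{equation}\label{eq:scales}
\sum_\lambda\cZ(\lambda)\ll K
\end{equation}
if $\lambda\geq1$ runs through a geometric progression of ratio at least $2$.

\begin{lem}\label{lem:gram}
We have $|E_+(\lambda,u)|\ll\cZ(\lambda)+K/\lambda$. For every finite set $P\subset\Gamma$ we have
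\[
\sum_{p\in P}|E_-(\lambda,p)|\ll\Big(\cZ(\lambda)\sum_{p,p'\in P}|\rho(\lambda,p-p')|\Big)^{1/2}+\frac{K|P|}\lambda,
\]
where the function $\rho$ satisfies, for every $1\leq d_0\leq\lambda$,
\[
\rho(\lambda,u)=\sum_{d_\alpha\leq d_0}\omega_\alpha E_+(\lambda/d_\alpha,\alpha(u))+O\big(Kd_0^{-1/2}+Kd_0/\lambda\big).
\]
\end{lem}
\begin{proof}
Note that $|\widehat\psi_i(x)|\ll\min(|x|,|x|^{-1})$. Let $\Psi_u^\pm$ be the function $\lambda^{-1}\kappa_\pm((\cdot-u)/\lambda)$ on the line of $u$, extended by zero, and let $\rho(\lambda,u)=\int\widehat{\Psi}_u^+d\mu$. The first and the last statement are \eqref{eq:a} and \eqref{eq:b} for $\Psi^+_u$.

For the second statement we apply \eqref{eq:a} to $\sum_p\pm\Psi_p^-$ with suitable signs. Its Fourier transform is $\chi\cdot\widehat\psi_1(\lambda x)\widehat\psi_2(\lambda x)$, where $\chi$ is a signed sum of the characters given by the points of $P$. We apply the Cauchy--Schwarz inequality to $\chi\cdot\widehat\psi_1(\lambda x)$ and $\widehat\psi_2(\lambda x)$, and expand $|\chi|^2$.
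\end{proof}

\section{Almost periods and scales}\label{sec:scales}
We now state the main result. Its proof will be completed in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
For every $\delta>0$ there is a constant $C$ such that the following holds. Let $\Theta_f$ be a holomorphic theta block of weight $k$ and length $N\geq C$, and let $g\geq1$. If $f(a+g)\neq f(a)$ for at most $N^{1-\delta}$ positive integers $a$, then $k\geq(\log N)^2(\log\log N)^{-C}$.
\end{thm}

We may assume that $\delta\leq1$. From now on $N$ is large in terms of $\delta$, implied constants may depend on $\delta$, and $o(\cdot)$ refers to $N\to\infty$. We put
\[
\gamma=\delta/4,\qquad t=\log N,\qquad L=\log t,\qquad s=\gamma^2t/10,
\]
and define successively
\begin{gather*}
b_1=L^3,\qquad r_1=\lceil b_1^{40/\gamma}\rceil,\qquad M=\lceil r_1b_1L\rceil,\\
b_2=M^6,\qquad r_2=b_2^{10},\qquad m_2=\lceil r_2b_2L\rceil,\qquad R=\lceil m_2L^2\rceil,\\
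G=\lfloor e^{Rm_2}\rfloor,\qquad\eps=G^{-2},\qquad Q=G^4,\\
J=\Big\lfloor\frac{s}{(M+1)\log Q}\Big\rfloor,\qquad J_0=\Big\lfloor\frac JL\Big\rfloor,\qquad T=\Big\lfloor\frac{J_0}{3R}\Big\rfloor,\qquad Z=\Big\lfloor\frac TL\Big\rfloor,\qquad K=\frac{T^2}{L^2}.
\end{gather*}
The numbers in the first two lines and $\log G$ are bounded by powers of $L$, while $G$ exceeds every fixed power of $t$. The numbers $J,J_0,T,Z$ are of size $t/L^{O(1)}$. Hence $K\geq t^2/L^{O(1)}$ and $K=o(t^2)$.

It suffices to prove that $6k>K$. \emph{Until the end of the proof of Theorem \ref{thm:main} we assume that $f$ satisfies its hypotheses and that $6k\leq K$.}

The almost period enters only through the next lemma. Let
\[
\Omega(\lambda)=\sup_{|h|\leq\lambda}\int_\Gamma|\varphi(u+h)-\varphi(u)|\,du .
\]

\begin{lem}\label{lem:Omega}
There is a number $\lambda_0\geq N^{2\gamma}$ such that $\Omega_0=\Omega(\lambda_0)$ is positive and
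\begin{equation}\label{eq:Omega}
\Omega(\lambda)\leq\Omega_0(\lambda/\lambda_0)^\gamma\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lem}
\begin{proof}
If $1\leq a\leq g$ and $f(a)\neq0$, then the class of $a$ contains a positive integer $a'$ with $f(a'+g)\neq f(a')$. Since $f$ is even, it follows that $\varphi$ has at most $4N^{1-\delta}+2$ jumps. Therefore $\Omega(\lambda)\leq12K\lambda N^{1-\delta}$. The support of $\varphi$ has measure at most $2N+1$, and $\|\varphi\|_1\geq2N$. Averaging over $0\leq h\leq6N$ shows that $\Omega(6N)\geq N$.

The function $\Omega$ is continuous and bounded, so $\Omega(\lambda)\lambda^{-\gamma}$ attains its maximum at some $\lambda_0$. We obtain $12K\lambda_0^{1-\gamma}N^{1-\delta}\geq N(6N)^{-\gamma}$, which gives $\lambda_0\geq N^{2\gamma}$.
\end{proof}

For integers $0\leq j\leq(M+1)J$ we put
\[
\lambda_j=\lambda_0Q^{-j},\qquad\eps_j=2\eps-100j/Q .
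\]
Then $\lambda_j\geq\lambda_0e^{-s}\geq N^\gamma$ and $\eps\leq\eps_j\leq2\eps$. A set is $\lambda$-separated if its points have mutual distances at least $\lambda$.

\begin{definition}
An interval $I$ is $\theta$-varied if for every $n$ the set $\{u\in I:\varphi(u)\neq n\}$ has measure at least $\theta|I|$. A point $u$ is $j$-mixed if the interval of length $\lambda_j$ centred at $u$ is $\eps_j$-varied.

We say that there is an edge of height $z$ at $(p,j)$ if there are integers $n_\pm$ with $|n_+-n_-|=z$ such that $\varphi=n_-$ on $(p-2\lambda_j,p)$ and $\varphi=n_+$ on $(p,p+2\lambda_j)$, outside a set of measure at most $t^{-9}\lambda_j$.
\end{definition}

For an edge of height $z\geq1$ at $(p,j)$ we have
\begin{equation}\label{eq:edge}
|E_-(\lambda_j,p)|\geq z/4-O(Kt^{-9})\geq z/5 .
\end{equation}

\begin{lem}\label{lem:unmixed}
If an interval $I$ contains no $j$-mixed point, then there is an integer $n$ such that in every subinterval $I'$ the set where $\varphi\neq n$ has measure at most $\eps_j|I'|+\lambda_j$. Moreover, for $j'\geq j$ every $j$-mixed point lies within $\lambda_j$ of a $j'$-mixed point.
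\end{lem}
\begin{proof}
If $u$ is not $j$-mixed, then $\varphi$ takes one value on more than the proportion $1-\eps_j$ of the interval of length $\lambda_j$ centred at $u$. This dominant value is locally constant in $u$, hence constant on $I$. The first statement follows by packing $I'$ with intervals of length $\lambda_j$.

Since $\eps_{j+1}+1/Q<\eps_j$, every $j$-mixed point lies within $\lambda_j/2$ of a $(j+1)$-mixed point. Iterating this gives the second statement.
\end{proof}

\begin{lem}\label{lem:start}
There is a $100\lambda_0$-separated set of at least $\Omega_0/(t^2\lambda_0)$ points which are $0$-mixed.
\end{lem}
\begin{proof}
Let $A$ be a maximal $100\lambda_0$-separated set of $0$-mixed points. Let $U$ be the set of points at distance more than $150\lambda_0$ from $A$ at which $\varphi$ differs from its dominant value. If $u\in U$, then $\varphi(u+h)\neq\varphi(u)$ for at least half of all $h\in[0,4\eps\lambda_0]$. By \eqref{eq:Omega} we get $|U|\leq2(4\eps)^\gamma\Omega_0$.

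For $|h|\leq\lambda_0$ we have $\varphi(u+h)=\varphi(u)$ unless $u$ lies within $151\lambda_0$ of $A$ or one of $u,u+h$ lies in $U$. Hence $\Omega_0\leq2K(302\lambda_0|A|+2|U|)$. The lemma follows because $K\eps^\gamma=o(1)$ and $K=o(t^2)$.
\end{proof}

Near a mixed point there are either many mixed points of a finer scale, or there is a single point which is an edge on almost all scales in between.

\begin{lem}\label{lem:path}
Let $j<j_1$, and let $\cM$ be a maximal $100\lambda_{j_1}$-separated set of $j_1$-mixed points. Let $u$ be $j$-mixed, and suppose that fewer than $G$ points of $\cM$ lie within $20\lambda_j$ of $u$. Then there is a point $p$ within $11\lambda_j$ of $u$ with an edge of positive height at $(p,i)$ for all but at most $\log_2G$ of the integers $i\in[j,j_1-2]$.
\end{lem}
\begin{proof}
Starting from $u_j=u$, we construct $i$-mixed points $u_i$ for $j\leq i\leq j_1-1$. Let $c_i$ be the number of points of $\cM$ within $20\lambda_i$ of $u_i$. By Lemma \ref{lem:unmixed} we have $c_i\geq1$.

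Given $u_i$, consider the $(i+1)$-mixed points within $10\lambda_i$ of it. If two of them have distance more than $40\lambda_{i+1}$, then we can choose one of the two as $u_{i+1}$ so that $c_{i+1}\leq c_i/2$. Otherwise we choose any of them within $\lambda_i/2$ of $u_i$, and then $c_{i+1}\leq c_i$. The first case occurs at most $\log_2G$ times.

In the second case, Lemma \ref{lem:unmixed} provides dominant values $n_\pm$ on the two sides of the $40\lambda_{i+1}$-neighbourhood of $u_{i+1}$. They are different, because $u_i$ is $i$-mixed and $\eps_{i+1}\lambda_i+82\lambda_{i+1}<\eps_i\lambda_i$. The point $p=u_{j_1-1}$ lies within $11\lambda_{i+1}$ of $u_{i+1}$. Hence there is an edge of height $|n_+-n_-|$ at $(p,i)$.
\end{proof}

We say that a set $X\subset\Gamma$ rises under $h\in\R$ if $\varphi(u+h)>\varphi(u)$ for all $u\in X$. Such a set has measure at most $\Omega(|h|)$.

\begin{lem}\label{lem:shift}
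Given finitely many $\theta$-varied intervals of the same length $\ell$, there is a number $h$ with $|h|\leq2\ell$ and the following property. For at least one eighth of the intervals, the $2\ell$-neighbourhood contains a set of measure $\theta\ell/8$ which rises under $h$.
\end{lem}
\begin{proof}
Let $I$ be one of the intervals, and let $D(h)$ be the measure of $\{u\in I:\varphi(u+h)\neq\varphi(u)\}$. Two random points of $I$ have different values with probability at least $\theta$. So for some $h_0\in[0,\ell]$ the set of $u$ with $u,u+h_0\in I$ and $\varphi(u)\neq\varphi(u+h_0)$ has measure at least $\theta\ell/2$.

For such $u$, the number $\varphi(u+h_0+h)$ differs from $\varphi(u)$ or from $\varphi(u+h_0)$. Thus $D(h+h_0)+D(h)\geq\theta\ell/2$ for all $h$, and $D(h)\geq\theta\ell/4$ on at least a quarter of $[0,2\ell]$. Some $h$ therefore satisfies this inequality for a quarter of the intervals. For half of these the claim holds with $h$, or for half of these it holds with $-h$.
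\end{proof}

\section{The multiplication of edges}\label{sec:growth}
The mean deviation of an interval $B$ is the minimum over $y\in\R$ of $|B|^{-1}\int_B|\varphi-y|$.

\begin{definition}
A family of level $a$ is a finite set of $\eps_a$-varied intervals $B$ whose lengths and mutual distances are at least $\lambda_a$. Each $B$ has a multiplicity $w_B\in\{1,\ldots,Z\}$, and if $w_B\geq2$, then the mean deviation of $B$ is at least $w_B$. The size of the family is $\sum_Bw_B$.
\end{definition}

The following proposition is responsible for the exponent $2$. Passing through $T$ scales multiplies the size by about $T$, and the Cauchy--Schwarz inequality costs a factor of roughly $K/T$.

\begin{prp}\label{prp:growth}
Let $a+2T<j_1$, and let $\cM$ be as in Lemma \ref{lem:path}. Suppose we are given a family of level $a$ and size $W$, each of whose intervals contains fewer than $G$ points of $\cM$. Then there are a family of level $a+2T$ and size at least $4W$, and a contraction $\alpha$ of ratio at most $t^{20}$, with the following properties.
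\begin{enumerate}
\item Each new interval lies in $\alpha(B)$ for an old interval $B$, called its parent. Each parent has at most $t^2$ children.
\item The new intervals are $t^{-7}$-varied. They have at most $t$ different lengths, none of which exceeds $\lambda_a$.
\end{enumerate}
\end{prp}
\begin{proof}
We first find edges in the old intervals. Let $B^\circ$ be obtained from $B$ by removing a piece of length $\lambda_{a+1}$ at each end. Let $A_B$ be a maximal $100\lambda_{a+T}$-separated set of $(a+T)$-mixed points in $B^\circ$. It is not empty by Lemma \ref{lem:unmixed}, since $\eps_{a+T}+3/Q<\eps_a$. We distinguish two types of intervals.

Suppose first that $|A_B|<w_B$, so that $w_B\geq2$. We put $P_B=A_B$ and consider $j\in[a+2,a+T-2]$. Call $j$ regular if no two points of $A_B\cup\partial B^\circ$ have their distance in $(\lambda_{j+1},10\lambda_j)$. There are at most $Z$ gaps between consecutive points, and every distance lies between one of the gaps and $Z$ times that gap. As $10Z<Q$, at most $2Z$ values of $j$ are not regular.

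For regular $j$ the points form clusters of diameter at most $\lambda_{j+1}$, with mutual distances at least $10\lambda_j$. By Lemma \ref{lem:unmixed}, $\varphi$ has a dominant value between any two consecutive clusters. We pick a point $p$ from each cluster except the first and the last. There is an edge at $(p,j)$, of height $z_p\geq0$ say. Outside a subset of measure $3\eps|B|$, the values of $\varphi$ on $B$ differ from the first dominant value by at most $\sum z_p$. Hence $w_B\leq\sum z_p+6K\eps$, and so $\sum z_p\geq w_B$. Let $P_{B,j}$ consist of the chosen points with $z_p\geq1$. If $j$ is not regular, let $P_{B,j}$ be empty.

Suppose next that $|A_B|\geq w_B$. We apply Lemma \ref{lem:path} to $w_B$ points of $A_B$ and obtain a $78\lambda_{a+T}$-separated set $P_B$ of $w_B$ points. For $j\in[a+T+2,a+2T-2]$ let $P_{B,j}$ be the set of $p\in P_B$ with an edge of positive height at $(p,j)$.

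We keep only the intervals of one type, chosen so that their total multiplicity $W'$ is at least $W/2$, and we let $j$ run through the corresponding range of $T-3$ integers. Put $P=\bigcup P_B$ and $P_j=\bigcup P_{B,j}$. Then $|P|\leq W'$, the set $P_j$ is $10\lambda_j$-separated, and
\begin{equation}\label{eq:isolated}
\text{no point of $P$ has its distance from a point of $P_j$ in $(\lambda_{j+1},10\lambda_j)$.}
\end{equation}
Since $Z$ and $\log G$ are $o(T)$, there are at least $T/2$ values of $j$ for which the heights of the edges at the points of $P_j$ add up to at least $W'/2$. We call such a value good if in addition
\[
\cZ(\lambda_j/2^i)\leq(i+1)^2Z\qquad\text{for all $i\geq0$ with $2^i\leq t^{20}$.}
\]
By \eqref{eq:scales}, this condition fails for $O(K/Z)=o(T)$ values. So at least $T/3$ values are good.

We now apply Lemma \ref{lem:gram} with $d_0=t^{20}$. Let $E^*=\min(|E_+|,Z)$ where $|E_+|\geq t^{-3}$, and $E^*=0$ elsewhere. For good $j$ and $d\leq d_0$ we have $|E_+(\lambda_j/d,u)|\ll Z\log^2(2d)$, and therefore
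\[
|\rho(\lambda_j,u)|\ll\sum_{d_\alpha\leq d_0}\omega_\alpha\log^2(2d_\alpha)E^*(\lambda_j/d_\alpha,\alpha(u))+t^{-3}.
\]
By \eqref{eq:edge} we have $W'^2\ll Z\sum_{p,p'\in P_j}|\rho(\lambda_j,p-p')|$ for every good $j$. The term $t^{-3}$ contributes only $o(W'^2)$ here. We extend the sum over $p'$ to $P$, sum over the good $j$, and use \eqref{eq:omega} and $|P|\leq W'$. This gives a branch $\alpha_0$ of ratio $d\leq t^{20}$ and a point $p_0\in P$ such that the contraction $\alpha(u)=\alpha_0(u-p_0)$ satisfies
\begin{equation}\label{eq:gain}
\sum_{j\text{ good}}\ \sum_{p\in P_j}E^*(\lambda_j/d,\alpha(p))\gg\frac{TW'}{Z}\geq LW'.
\end{equation}

Consider a non-zero term $E^*$ of this sum. The kernel $\kappa_+$ is bounded by $2$ and has integral zero on each half-line. Hence one of the two intervals
\[
\alpha\big(p\pm[t^{-10}\lambda_j,2\lambda_j]\big)
\]
has mean deviation at least $E^*/8-Kt^{-10}\geq E^*/10\geq t^{-4}$. In particular it is $t^{-7}$-varied. We take it as a new interval, with multiplicity $\max(1,\lfloor E^*/10\rfloor)\geq E^*/20$. By \eqref{eq:gain} the new multiplicities add up to at least $4W$.

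Let $(j,p)\neq(j',p')$ with $j\leq j'$. By \eqref{eq:isolated}, either $p$ and $p'$ have distance at least $10\lambda_j$, or they have distance at most $\lambda_{j+1}$ and $j'>j$. In both cases the two intervals have distance at least $\lambda_{j+1}$ before $\alpha$ is applied. Since $d\leq Q$, the new intervals form a family of level $a+2T$. The $2\lambda_j$-neighbourhood of $P_B$ lies in $B$, and $B$ has at most $TZ\leq t^2$ children. This proves (1), and (2) is clear from the construction.
\end{proof}

To extract a regular tree from successive families we use a version of the Sauer--Shelah lemma (compare \cite{PST}). We say that a rooted tree of depth $R$ branches on $I\subset\{1,\ldots,R\}$ if it has a subtree containing the root in which every vertex of depth $i-1$ has two children for $i\in I$, and one child for $i\in\{1,\ldots,R\}\setminus I$.

\begin{lem}\label{lem:tree}
If every vertex has at most $t^2$ children, then the number of vertices of depth $R$ is at most $\sum_It^{2|I|}$, where $I$ runs through the sets on which the tree branches.
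\end{lem}
\begin{proof}
We use induction on $R$. Let $I\subset\{2,\ldots,R\}$. If the tree below one child of the root branches at the depths in $I$, then the whole tree branches on $I$. If this holds for two or more children, then it also branches on $I\cup\{1\}$. Summing the bounds for the children gives the claim.
\end{proof}

\section{Sums of Cantor sets}\label{sec:cantor}
In this section we show that a rising set which branches on many scales can be replaced by a much denser one. We need the following special case of Kesten's inequality for concentration functions.

\begin{thm}[\cite{Kes}]\label{thm:Kesten}
There is an absolute constant $C_0$ with the following property. Let $X_1,\ldots,X_n$ be independent real random variables, and suppose that each of them lies in any given closed interval of length $\lambda$ with probability at most $p\leq1/2$. Then their sum lies in any given closed interval of length $\lambda$ with probability at most $C_0p/\sqrt n$.
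\end{thm}

\begin{lem}\label{lem:sums}
Let $r\leq L^{O(1)}$ be a positive integer. Suppose that $X$ rises under $h$ and has measure at least $\Omega_0e^{-5s}$. Let $X_1,\ldots,X_{2r}$ be independent and uniformly distributed on $X$, and let
\[
Y=X_1+\ldots+X_r-X_{r+1}-\ldots-X_{2r}.
\]
Then there are a contraction $\alpha$ of ratio $d\leq t^{20r}$ and a number $h'=\pm h/d$ such that
\[
\varphi(\alpha(Y)+h')>\varphi(\alpha(Y))
\]
holds with probability at least $t^{-20r}$.
\end{lem}
\begin{proof}
Let $\lambda_*=\lambda_0N^{-\gamma}\geq N^\gamma$. By \eqref{eq:Omega} we have $\Omega(\lambda_*)\leq\Omega_0e^{-10s}$. Let $V$ be a further independent variable with density $\lambda_*^{-1}(1-|y|/\lambda_*)$ on $[-\lambda_*,\lambda_*]$. Adding $V$ changes the expectations of $\varphi(X_1)$ and $\varphi(X_1+h)$ by at most $\Omega(\lambda_*)/|X|\leq e^{-5s}$. Thus
\[
\EE\big(\varphi(X_1+V+h)-\varphi(X_1+V)\big)\geq1-o(1).
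\]
Let $\chi$ and $\chi_V\geq0$ be the Fourier transforms of the laws of $X_1$ and $V$. The density of $X_1+V$ is a test function of variation $O(1/\lambda_*)$, so \eqref{eq:a} gives
\[
\int|1-e(hx)|\,|\chi|\,\chi_V\,d\mu\geq\frac12 .
\]
By \eqref{eq:mu} we have $\int\chi_V\,d\mu\ll K=o(t^2)$. H\"older's inequality now yields
\[
\int|1-e(hx)|^2|\chi|^{2r}\chi_V\,d\mu\geq t^{-4r}.
\]
The integrand is the Fourier transform of $2\Psi-\Psi(\cdot+h)-\Psi(\cdot-h)$, where $\Psi$ is the density of $Y+V$. We apply \eqref{eq:b} with $d_0=t^{20r}$, for which the error term is $o(t^{-4r})$. By \eqref{eq:omega} there are a branch $\alpha_0$ of ratio $d\leq d_0$, a value $y$ of $V$ and a sign such that
\[
\EE\big(\varphi(\alpha_0(Y+y))-\varphi(\alpha_0(Y+y\pm h))\big)\gg t^{-4r}.
\]
Since $|\varphi|\leq K$, the lemma holds with $\alpha(u)=\alpha_0(u+y\pm h)$ and $h'=\mp h/d$.
\end{proof}

\begin{definition}
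A Cantor set of depth $m$ with data $(n_i,S_i,D_i)_{0\leq i\leq m}$ and $\beta$ is a measurable set $X\subset\Gamma$ which is divided into $n_0$ parts of level $0$, each part of level $i-1$ being divided into $n_i$ parts of level $i$. We require that the parts of level $i$ have diameters at most $D_i$ and mutual distances at least $S_i$, that $S_i\leq D_{i-1}$ for $i\geq1$, and that each part of level $m$ has measure $\beta$.
\end{definition}

The measure of such a set is $n_0n_1\cdots n_m\beta$.

\begin{prp}\label{prp:fill}
Let $b\geq L^3$, and let $r\geq b^8$, $m\geq rbL$ and $1\leq\nu\leq t$ be integers. Assume that $m\leq L^{O(1)}$ and that $\Delta=\nu mb^{-1/3}$ is at most $s$. Let $X$ be a Cantor set of depth $m$ which rises under $h$ and satisfies
\[
n_1,\ldots,n_m\geq2,\qquad n_0\beta\geq\Omega_0e^{-3s},\qquad S_i\geq r^2(4\sqrt r)^\nu D_i\quad(0\leq i\leq m).
\]
Then there are a contraction $\alpha$ of ratio $d\leq e^\Delta$ and a Cantor set $X'$ of depth $m$, rising under one of $\pm h/d$, whose data satisfy
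\begin{gather*}
S_i'=2^{-\nu}S_i/d,\qquad D_i'=(2\sqrt r)^\nu D_i/d,\qquad n_0'\geq e^{-\Delta}n_0,\qquad\beta'\geq e^{-\Delta}\beta,\\
n_1'\cdots n_m'\geq(\sqrt r\,b^{-4})^{(1-o(1))\nu m}.
\end{gather*}
Moreover, the parts of level $0$ of $X'$ lie in the $S_0/d$-neighbourhoods of the images under $\alpha$ of distinct parts of level $0$ of $X$.
\end{prp}
\begin{proof}
We describe one step of a procedure which will be carried out $\nu$ times. The step requires only that $|X|\geq\Omega_0e^{-5s}$ and $S_i\geq8rD_i$.

We apply Lemma \ref{lem:sums}, and reveal $(X_1,\ldots,X_{2r})$ in $m+2$ stages: first the parts of level $0$ containing these points, then those of level $1$, and so on, and finally the points themselves. The possible outcomes of these stages are the vertices of a rooted tree. We say that a leaf admits the empty vector if the event of Lemma \ref{lem:sums} occurs at it. Recursively, a vertex admits $(v_i,v_{i+1},\ldots,v_{m+1})$, where $v_i\in\Z_{\geq0}$, if a random child admits $(v_{i+1},\ldots,v_{m+1})$ with a probability in $(b^{-1-v_i},b^{-v_i}]$.

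Let $|v|$ denote the sum of the entries of $v$. The sum of $b^{-|v|}$ over the vectors admitted by a vertex is at least the mean of the same sum over its children. At the root it is therefore at least $t^{-20r}$. On the other hand, for $B=6m/\sqrt b$ we have
\[
\sum_{|v|>B}b^{-|v|}\leq b^{-B/2}(1-b^{-1/2})^{-m-2}\leq\exp\Big(-\frac B2+\frac{2(m+2)}{\sqrt b}\Big)<t^{-20r},
\]
because $rL\leq m/b$. Hence the root admits a vector $v=(v_0,\ldots,v_{m+1})$ with $|v|\leq B$.

We select a subtree all of whose vertices admit the corresponding final segment of $v$. At the first stage we fix the parts of level $0$ containing $X_2,\ldots,X_{2r}$ in such a way that at least $b^{-1-v_0}n_0$ choices of the part containing $X_1$ remain.

Choose a reference point in every part. The position of a tuple of parts is the signed sum of its reference points, with the signs used in $Y$. Let $1\leq i\leq m$, and consider a selected tuple of parts of level $i-1$. The position of a random child is a sum of $2r$ independent variables, and its variance is at most $rD_{i-1}^2$. By Chebyshev's inequality, an event of probability $p$ has a part of probability at least $p^{3/2}/8$ on which the position lies in one interval of length $\sqrt rD_{i-1}$. We use this for the event that the child admits $(v_{i+1},\ldots,v_{m+1})$.

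If $n_i\geq2$, then by Theorem \ref{thm:Kesten} the position lies in a given interval of length $2S_i$ with probability $O(1/(n_i\sqrt r))$. We can therefore select
\[
\big\lceil n_i\sqrt r\,b^{-2-2v_i}\big\rceil
\]
children whose positions are $S_i$-separated and lie in an interval of length $\sqrt rD_{i-1}$. If $n_i=1$, we select the only child.

At the last stage, $Y$ has a conditional density bounded by $1/\beta$. The same use of Chebyshev's inequality gives a set of values of $Y$ of measure $\beta b^{-2-2v_{m+1}}$ and diameter at most $\sqrt rD_m$ on which the event of Lemma \ref{lem:sums} occurs.

All values of $Y$ below a tuple of level $i$ lie within $2rD_i$ of its position. Since $8rD_i\leq S_i\leq D_{i-1}$, the selected values form a Cantor set with distances $S_i/2$ and diameters $2\sqrt rD_i$. Its parts of level $0$ lie within $2rD_0$ of distinct old parts of level $0$, all translated by the same element. We apply the contraction of Lemma \ref{lem:sums} to this set and obtain a rising Cantor set. This completes the step.

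In one step, the ratio of the contraction and the factors by which $n_0$ and $\beta$ decrease are at most $t^{20r}b^{2+2B}\leq\exp(mb^{-1/3})$. The quotient $S_i/D_i$ is divided by $4\sqrt r$. By the assumptions we can therefore carry out $\nu$ steps. Measured in the original scale, the parts of level $0$ are displaced in total by at most $4r(2\sqrt r)^{\nu-1}D_0\leq S_0$.

It remains to estimate $n_1'\cdots n_m'$. We say that the level $i\in\{1,\ldots,m\}$ fails at step $n$ if $n$ is the first number for which the sum of the $v_i$ over the first $n$ steps exceeds $n$. A level that has not failed during the first $n$ steps has $n_i\geq2(\sqrt r\,b^{-4})^n\geq2$ after them. The entries of all vectors from the first $2^{a+1}$ steps add up to at most $2^{a+1}B$. So at most $2B$ levels fail at a step in $[2^a,2^{a+1})$. Altogether only $O(BL)=o(m)$ levels fail, and the estimate follows.
\end{proof}

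\section{Proof of the main theorem}\label{sec:proof}
Proposition \ref{prp:growth} increases the size of a family, but most of the old intervals may be left without children. We first combine it with Proposition \ref{prp:fill} to obtain a gain which is much larger than this loss.

\begin{prp}\label{prp:round}
Let $J\leq j_0\leq MJ$ and $j_1=j_0+J_0$. Let $A$ be a $100\lambda_{j_0}$-separated set of $j_0$-mixed points with $|A|\geq\Omega_0/(t^2\lambda_0)$. Then there are a contraction $\alpha$ of ratio $d\leq G$ and a subset $A'\subset A$ with $|A'|\geq G^{-1/(2M)}|A|$ such that the following holds. For every $u\in A'$ there is a $100\lambda_{j_1}$-separated set of $G$ points which are $j_1$-mixed and lie within $3\lambda_{j_0}/d$ of $\alpha(u)$.
\end{prp}
\begin{proof}
Write $m=m_2$ and $a_i=j_0+2Ti$, so that $a_R\leq j_0+2J_0/3$. Let $\Delta=Rm/M^2$, and note that
\begin{equation}\label{eq:loss}
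t^{3R}e^\Delta\leq G^{1/(2M)},\qquad t^{20R}e^\Delta\leq G .
\end{equation}
Fix $\cM$ as in Lemma \ref{lem:path}, and call an interval rich if it contains at least $G$ points of $\cM$.

The intervals of length $\lambda_{j_0}$ centred at the points of $A$, with multiplicity $1$, form a family of level $a_0$, which we call generation $0$. Suppose that generation $i<R$ has been constructed, with level $a_i$ and size at least $2^i|A|$. If the rich intervals account for half of its size, then at least $t^{-3R}|A|$ points of $A$ have a rich descendant, and the proposition follows from \eqref{eq:loss}. Otherwise we apply Proposition \ref{prp:growth} to the intervals that are not rich and obtain generation $i+1$. We may thus assume that generation $R$ is reached.

We map each generation forward by all later contractions, so that the intervals are nested. Let $d_*\leq t^{20R}$ be the ratio of the composition of all $R$ contractions.

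By Proposition \ref{prp:growth}(2) and Lemma \ref{lem:shift} we can select $2^Rt^{-3}|A|$ or more intervals of generation $R$ with a common length $\ell$, and a number $h$ with $|h|\leq2\ell$, such that the $2\ell$-neighbourhood of each selected interval contains a set of measure $\beta=t^{-8}\ell$ rising under $h$. A point of $A$ has at most $t^{2R}$ descendants in generation $R$. So at least $t^{-2R}|A|$ points have $2^{R-1}t^{-3}$ or more selected descendants.

We have $2^{R-1}t^{-3}>(Rt^2)^{3m+6}$. For each of these points, Lemma \ref{lem:tree} shows that the tree spanned by its selected descendants branches on a set with at least $3m+6$ elements. It therefore branches on a set $\{i_1<\ldots<i_m\}$ with $i_l\geq i_{l-1}+3$ and $i_m\leq R-2$, where $i_0=0$. The same set occurs for $n_0\geq t^{-3R}|A|$ points of $A$.

The rising sets attached to the leaves of the resulting subtrees form a Cantor set with $n_1=\ldots=n_m=2$ and
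\[
S_l=\tfrac12t^{-20R}\lambda_{a_{i_l}},\qquad D_l=5\lambda_{a_{i_l+1}}\quad(l<m),\qquad D_m=5\ell .
\]
Indeed, the leaves belonging to a part of level $l$ lie in a single interval of generation $i_l+2$, whose length is at most $\lambda_{a_{i_l+1}}$. We have $S_l/D_l\geq Q^T$ and $n_0\beta\geq\Omega_0e^{-3s}$. Hence Proposition \ref{prp:fill} applies with $b=b_2$, $r=r_2$ and $\nu=R$, and with the above value of $\Delta$. Let $d'$ be the ratio of its contraction. The new Cantor set has at least $t^{-3R}e^{-\Delta}|A|$ parts of level $0$, and each of them contains at least $b_2^{Rm/2}\geq G$ parts of level $m$.

A new part of level $m$ and its translate by the new shift lie in an interval $I$ of length $2D_m'$. Since the part rises, $I$ is $\theta$-varied for
\[
\theta=\frac{\beta'}{4D_m'}\geq\frac{t^{-8}e^{-\Delta}}{20(2\sqrt{r_2})^R}\geq\frac1G .
\]
Also $|I|\geq e^{-\Delta}\lambda_{a_R}\geq Q\lambda_{j_1}$. By Lemma \ref{lem:unmixed} the interval $I$ contains a $j_1$-mixed point. The points obtained from different parts are $100\lambda_{j_1}$-separated, since $S_m'\geq r_2^2D_m'$.

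Let $\alpha$ be the composition of all contractions used, and let $d=d_*d'$. As $S_0\leq\lambda_{j_0}/(2d_*)$, the last statement of Proposition \ref{prp:fill} shows that the points from one part of level $0$ lie within $3\lambda_{j_0}/d$ of $\alpha(u)$ for some $u\in A$, and that different parts give different $u$. The proposition now follows from \eqref{eq:loss}.
\end{proof}

Applying this $M$ times gives a Cantor set whose levels are evenly spaced. A second application of Proposition \ref{prp:fill} then fills nearly the whole range of scales.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct sets $A_0,\ldots,A_M$, where $A_i$ consists of $(i+1)J$-mixed points and is $98\lambda_{iJ+J_0}$-separated. Lemmas \ref{lem:start} and \ref{lem:unmixed} give such a set $A_0$ with $n=|A_0|\geq\Omega_0/(t^2\lambda_0)$. Given $A_{i-1}$, we apply Proposition \ref{prp:round} with $j_0=iJ$. By Lemma \ref{lem:unmixed} we can move each of the resulting points by at most $\lambda_{iJ+J_0}$ to an $(i+1)J$-mixed point, and these points form $A_i$.

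We obtain a forest with $n$ roots, in which each vertex has at most $G$ children and $|A_M|\geq nG^{M-1/2}$. Let $\ell=\lambda_{(M+1)J}=\lambda_0e^{-s+o(s)}$. By Lemma \ref{lem:shift} there is a number $h$ with $|h|\leq2\ell$ such that one eighth of the points of $A_M$ have, within distance $3\ell$, a set of measure $\beta=\eps\ell/8$ rising under $h$. We keep only these points of $A_M$.

Working upwards from the leaves, we then delete every vertex of $A_{M-1},\ldots,A_0$ with fewer than two remaining children, together with its descendants. At each depth this removes at most $nG^{M-1}$ leaves. Since $M=o(\sqrt G)$, there remain $n_0\geq n/(16\sqrt G)$ roots, and each of them carries a full binary tree of depth $M$.

The rising sets at the leaves of these trees form a Cantor set of depth $M$ with
\[
n_1=\ldots=n_M=2,\qquad S_i=G^{-M}\lambda_{iJ+J_0},\qquad D_i=10\lambda_{(i+1)J},\qquad n_0\beta\geq\Omega_0e^{-s-o(s)}.
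\]
The quotient $S_i/D_i$ does not depend on $i$, and its logarithm is $(1-o(1))s/M$. Let $\nu$ be the largest integer with $r_1^2(4\sqrt{r_1})^\nu\leq S_i/D_i$. We apply Proposition \ref{prp:fill} with $b=b_1$, $r=r_1$ and $m=M$. Here $\Delta=\nu M/L=o(s)$, and the choice of $r_1$ gives
\[
\log(n_1'\cdots n_M')\geq(1-o(1))\,s\,\frac{\log(\sqrt{r_1}\,b_1^{-4})}{\log(4\sqrt{r_1})}\geq\Big(1-\frac\gamma5-o(1)\Big)s .
\]
The resulting set $X'$ therefore has measure at least $\Omega_0e^{-\gamma s/5-o(s)}$. But it rises under a shift of absolute value at most $2\ell$, so \eqref{eq:Omega} implies
\[
|X'|\leq\Omega(2\ell)\leq\Omega_0e^{-\gamma s+o(s)}.
\]
This is a contradiction for large $N$. Hence $6k>K\geq t^2/L^{O(1)}$, as required.
\end{proof}

\begin{cor}\label{cor:main}
Let $\delta>0$. There is a constant $C$ such that $k\geq(\log N)^2(\log\log N)^{-C}$ holds for $N\geq C$ in each of the following cases.
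\begin{enumerate}
\item The pure theta block $\eta^{2k-N}\vartheta_{a_1}\cdots\vartheta_{a_N}$ is holomorphic, and the multiset of the positive integers $a_i$ can be partitioned into at most $N^{1-\delta}$ arithmetic progressions with a common difference.
\item The polynomial $k+\sum_{a\geq1}f(a)\cos2\pi ax$ is non-negative, where $k\in\R$, $f(a)\in\Z$ and $\sum|f(a)|=N$, and for some $g\geq1$ there are at most $N^{1-\delta}$ positive integers $a$ with $f(a+g)\neq f(a)$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), let $g$ be the common difference. If $g=0$, then some $f(a)$ is at least $N^\delta$, while $|f(a)|\leq6k$ by \eqref{eq:H}. If $g\geq1$, then each progression accounts for at most two integers $a$ with $f(a+g)\neq f(a)$, and Theorem \ref{thm:main} applies with $\delta/2$.

In (2) we put $f(0)=2\lceil k\rceil$. Then $F\geq0$, so \eqref{eq:H} holds. The proof of Theorem \ref{thm:main} uses holomorphy only through \eqref{eq:H}, and so it applies to $f$.
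\end{proof}

\begin{remark}\label{rmk:convex}
Fix $d\geq1$. Let $Y_1,\ldots,Y_n$ be the sets of lattice points of convex bodies, all contained in a box in $\Z^d$ with $V$ points. Let $N=\sum|Y_i|$, and assume that $n\leq N^{1/(4d)}$ and $V\leq N^{1+1/(4d)}$. Let $l\colon\Z^d\to\Z$ be a linear form which is positive on all $Y_i$. The lines parallel to the longest side of the box cut the $Y_i$ into at most $nV^{1-1/d}\leq N^{1-1/(2d)}$ segments. By Corollary \ref{cor:main}(1), the theta block
\[
\eta^{2k-N}\prod_{i=1}^n\prod_{y\in Y_i}\vartheta_{l(y)}
\]
can be holomorphic only if $k\geq(\log N)^{2-o(1)}$, uniformly in $l$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not follow from a lower bound for $\int_0^1|F|$. The indicator function of $\{1,\ldots,N\}$ has the almost period $1$, and its cosine sum has $L^1$-norm $O(\log N)$. The proof uses in addition that the majorant $H$ in \eqref{eq:H} is itself built from $f$.
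\end{remark}

\begin{remark}
Let $c>0$. By Theorem \ref{thm:main}, a sequence of holomorphic theta blocks with $N\to\infty$ and $k\leq(\log N)^{2-c}$ would have to satisfy
\[
\min_{g\geq1}\#\{a\geq1:f(a+g)\neq f(a)\}=N^{1-o(1)}.
\]
We do not know whether such a sequence exists. The question is related to the inverse Littlewood problem (see \cite{BG}), here for integer-valued functions whose Fourier $L^1$-norm is as large as $(\log N)^{2-c}$.
\end{remark}

\begin{thebibliography}{SWW26}

\bibitem[Bed25]{Bed}
Benjamin Bedert, \emph{Polynomial bounds for the Chowla cosine problem}, 2025, arXiv:2509.05260.

\bibitem[BG26]{BG}
Thomas F. Bloom and Ben Green, \emph{Remarks on the inverse Littlewood conjecture}, 2026, arXiv:2602.16482.

\bibitem[BK96]{BK}
A. S. Belov and S. V. Konyagin, \emph{An estimate of the free term of a non-negative trigonometric polynomial with integer coefficients}, Izv. Math. \textbf{60} (1996), no.~6, 1123--1182.

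\bibitem[DW20]{DW}
Moritz Dittmann and Haowu Wang, \emph{Theta blocks related to root systems}, 2020, arXiv:2006.12967.

\bibitem[GPY15]{GPY}
Valery Gritsenko, Cris Poor, and David S. Yuen, \emph{Borcherds products everywhere}, J. Number Theory \textbf{148} (2015), 164--195.

\bibitem[GSZ19]{GSZ}
Valery Gritsenko, Nils-Peter Skoruppa, and Don Zagier, \emph{Theta blocks}, 2019, arXiv:1907.00188.

\bibitem[Hoc14]{Hoc}
Michael Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem[Kes69]{Kes}
Harry Kesten, \emph{A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions}, Math. Scand. \textbf{25} (1969), 133--144.

\bibitem[Kon81]{Kon}
S. V. Konyagin, \emph{On the Littlewood problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 243--265.

\bibitem[MPS81]{MPS}
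O. Carruth McGehee, Louis Pigno, and Brent Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. (2) \textbf{113} (1981), 613--618.

\bibitem[Odl82]{Odl}
Andrew M. Odlyzko, \emph{Minima of cosine sums and maxima of polynomials on the unit circle}, J. London Math. Soc. (2) \textbf{26} (1982), 412--420.

\bibitem[PST12]{PST}
J\'anos Pach, J\'ozsef Solymosi, and G\'abor Tardos, \emph{Remarks on a Ramsey theory for trees}, Combinatorica \textbf{32} (2012), 473--482.

\bibitem[Rot73]{Roth}
Klaus F. Roth, \emph{On cosine polynomials corresponding to sets of integers}, Acta Arith. \textbf{24} (1973), 87--98.

\bibitem[SWW26]{SWW}
Kaiwen Sun, Haowu Wang, and Brandon Williams, \emph{Singular automorphic products and BKM algebras}, 2026, arXiv:2609.15658.

\bibitem[WW21]{WW}
Haowu Wang and Brandon Williams, \emph{Modular forms with poles on hyperplane arrangements}, 2021, arXiv:2112.06524.

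\end{thebibliography}

\end{document}
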